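\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\a}{\alpha}
\newcommand{\ep}{\epsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\qbin}[2]{\begin{bmatrix}#1\\#2\end{bmatrix}}
\newcommand{\no}[1]{{:}\,#1\,{:}}

\begin{document}

\title[Vertex representations and a determinant]
 {Vertex representations of quantum Kac-Moody algebras
 \\and a vanishing determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Jing's theorem that the level one
Fock space is a module for the quantum affinization of any symmetric
Kac-Moody algebra. The Serre sum of vertex operators is a multiple of a single
determinant, and the columns of this determinant are linearly dependent.
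The same determinant yields Jing's identity for Hall-Littlewood polynomials.
\end{abstract}

\maketitle

\section{Introduction} \label{S:intro}

Frenkel and Jing \cite{FJ} realized the basic modules of simply laced quantum
affine algebras by vertex operators. In \cite{J} Jing extended the
construction to an arbitrary symmetric generalized Cartan matrix $(c_{ij})$,
thereby deforming a classical construction of Frenkel \cite{F}. Most of the
defining relations can be read off from the product of two vertex operators.
The difficulty lies in the Serre relation, a sum of $(m+1)!$ products of
$m+1$ operators, where $m=1-c_{ij}$ is arbitrarily large. The scalar factors of
these products are expanded in different regions, so the relation is an
identity of formal distributions and not only of rational functions.

There are two established ways to treat such relations. The first goes through
a combinatorial identity. In \cite{J} the denominators are cleared and one
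coefficient of the resulting polynomial identity is computed; the others are
reached through the Heisenberg algebra of an auxiliary simple root. Tarasov
\cite{T} generalized the polynomial identity. Enriquez \cite{E} proposed a
version for distributions, which Ding and Jing \cite{DJ} proved by changing the
region of expansion one variable at a time and following the delta functions
that appear. For reformulations of the Serre relations of a related kind see
\cite{CJKT, Ne}. The second way is to reduce the relation to its zero mode
\cite[\S10.4]{N}, \cite[Appendix A]{GTL}, and then to invoke the fact, drawn
from the representation theory of $U_q(sl_2)$, that the zero mode relation is
automatic on integrable modules \cite[Appendix B]{KMPY}.

In this paper we compute the Serre sum directly. Up to a normal product and a
Vandermonde factor it is an $m\times m$ determinant, whose columns are indexed
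by the monomials $z^{m-1},\dots,z,1$. The denominator of the contraction of the
two vertex operators is a polynomial of degree $m-1$, and its coefficients give
a linear relation among these columns. This proves the relation for all modes
and all $m$ at once. The argument uses no induction, residues, delta functions,
reduction to zero modes or integrability, and the combinatorial identity is a
by-product rather than an input.

The two ingredients of the determinant formula (Lemma \ref{L:det}) are
classical. One is the symmetrization formula \cite[III, (1.4)]{M}, which we
reprove in a few lines. The other is the expansion of a Vandermonde-type
determinant as a sum over subsets, as in Macdonald's construction of his
difference operators \cite[VI.3]{M}; see \cite{MO} for related determinant
formulas. What appears to be new is their application to the Serre sum,
together with the column relation. The remaining operator calculus is the
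standard one of \cite{FJ, J}, and is included so that the proof is complete.

Section two fixes the algebra, and section three defines the vertex operators
and states the theorem. The relations between two vertex operators are checked
in section four, and the Serre relations in section five. In the last section we
deduce the combinatorial identity.

\section{Quantum affinizations} \label{S:alg}

Let $(c_{ij})_{1\le i,j\le l}$ be a symmetric generalized Cartan matrix and $g$
its Kac-Moody algebra. The root lattice $Q=\bigoplus_i\mathbb Z\a_i$ carries the
form $(\a_i|\a_j)=c_{ij}$, which may be degenerate. We work over a field
$\mathbb K$ of characteristic zero containing $q^{\pm1/2}$, where $q$ is not a
root of unity, and we put
\[
[k]=\frac{q^k-q^{-k}}{q-q^{-1}},\qquad [k]!=[1]\cdots[k],\qquad
\qbin mr=\frac{[m]!}{[r]!\,[m-r]!}.
\]
These numbers are unchanged under $q\mapsto q^{-1}$.

The algebra $U_q(\widehat g)$ has generators $x^\pm_{i,k}$ $(k\in\mathbb Z)$,
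$a_{i,k}$ $(k\ne0)$, $K_i^{\pm1}$, $q^{\pm d}$ and central elements
$\gamma^{\pm1/2}$. Set $\delta(z)=\sum_{k\in\mathbb Z}z^k$,
$x_i^\pm(z)=\sum_{k\in\mathbb Z}x^\pm_{i,k}z^{-k-1}$, and
\begin{align*}
\psi_i(z)&=K_i\exp\Big((q-q^{-1})\sum_{k>0}a_{i,k}z^{-k}\Big),\\
\varphi_i(z)&=K_i^{-1}\exp\Big(-(q-q^{-1})\sum_{k>0}a_{i,-k}z^{k}\Big).
\end{align*}
The $K_i$ commute with each other, with $q^d$ and with the $a_{j,k}$. The other
defining relations are
\begin{gather}
[a_{i,k},a_{j,k'}]=\delta_{k+k',0}\frac{[c_{ij}k]}{k}\,
 \frac{\gamma^k-\gamma^{-k}}{q-q^{-1}}, \label{R1}\\
q^dx^\pm_{i,k}q^{-d}=q^kx^\pm_{i,k},\qquad q^da_{i,k}q^{-d}=q^ka_{i,k},
 \label{R2}\\
K_ix^\pm_{j,k}K_i^{-1}=q^{\pm c_{ij}}x^\pm_{j,k}, \label{R3}\\
[a_{i,k},x_j^\pm(z)]=\pm\frac{[c_{ij}k]}{k}\gamma^{\mp|k|/2}z^kx_j^\pm(z),
 \label{R4}\\
[x_i^+(z),x_j^-(w)]=\delta_{ij}\,
 \frac{\psi_i(\gamma^{1/2}w)\,\delta(\frac{\gamma w}{z})
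 -\varphi_i(\gamma^{-1/2}w)\,\delta(\frac{w}{\gamma z})}{(q-q^{-1})zw},
 \label{R5}\\
(z-q^{\pm2}w)x_i^\pm(z)x_i^\pm(w)=(q^{\pm2}z-w)x_i^\pm(w)x_i^\pm(z),
 \label{R6}
\end{gather}
and, for $i\ne j$, with $n=-c_{ij}$ and $m=n+1$,
\begin{equation}\label{R7}
\prod_{r=0}^{n-1}(z-q^{\pm(2r-n)}w)\,x_i^\pm(z)x_j^\pm(w)
=\prod_{r=0}^{n-1}(q^{\pm(2r-n)}z-w)\,x_j^\pm(w)x_i^\pm(z),
\end{equation}
\begin{multline}\label{R8}
\sum_{\sigma\in S_m}\sigma.\sum_{r=0}^m(-1)^r\qbin mr
x_i^\pm(z_1)\cdots x_i^\pm(z_r)\\
\cdot x_j^\pm(w)\,x_i^\pm(z_{r+1})\cdots x_i^\pm(z_m)=0.
\end{multline}
Here $\sigma$ permutes $z_1,\dots,z_m$. The elements $x_{i,0}^\pm$, $K_i$
satisfy the Drinfeld-Jimbo relations, so a $U_q(\widehat g)$-module is also a
module for the quantum Kac-Moody algebra.

\begin{remark}\label{Rem:misprints}
This is the algebra of \cite{J}, with two misprints of the arXiv version
corrected. The factor $(zw)^{-1}$ in (\ref{R5}) is required by the indexing of
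the modes. The exchange relation \cite[(2.7)]{J} cannot be taken literally: for
$i=j$ it would make $x_i^\pm(z)$ and $x_i^\pm(w)$ anticommute. We have written it
as (\ref{R6})--(\ref{R7}), as in \cite[\S1.2]{N}. Nothing is lost by this
choice, because every exchange relation that holds on the Fock space is a
multiple of one of these (Remark \ref{Rem:max}).
\end{remark}

\section{Fock space representations} \label{S:fock}

Let $\mathbb K\{Q\}$ be the twisted group algebra, generated by elements
$e^{\a_i}$ and their inverses $e^{-\a_i}$, with
$e^{\a_i}e^{\a_j}=(-1)^{c_{ij}}e^{\a_j}e^{\a_i}$. It has the basis
$e^\a=(e^{\a_1})^{k_1}\cdots(e^{\a_l})^{k_l}$, where $\a=\sum k_i\a_i\in Q$. The
Fock space is
\[
\mathcal F=\mathbb K[\,a_i(-k): 1\le i\le l,\ k>0\,]\otimes\mathbb K\{Q\}.
\]
The elements $a_i(-k)$ and $e^{\pm\a_i}$ act by left multiplication. For $k>0$,
let $a_i(k)$ be the derivation of the first factor determined by
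\begin{equation}\label{Heis}
[a_i(k),a_j(-k')]=\delta_{k,k'}\frac{[c_{ij}k][k]}{k}\qquad(k'>0).
\end{equation}
On the monomial $a_{i_1}(-k_1)\cdots a_{i_p}(-k_p)e^\a$, let $a_i(0)$ act by
$(\a_i|\a)$, and let $d$ act by $-k_1-\dots-k_p-(\a|\a)/2$. For $\ep=\pm1$ the
vertex operators are
\begin{align*}
X_i^\ep(z)&=\exp\Big(\ep\sum_{k>0}\frac{a_i(-k)}{[k]}q^{-\ep k/2}z^k\Big)
\exp\Big(-\ep\sum_{k>0}\frac{a_i(k)}{[k]}q^{-\ep k/2}z^{-k}\Big)
e^{\ep\a_i}z^{\ep a_i(0)}\\
&=\sum_{k\in\mathbb Z}X_i^\ep(k)z^{-k-1}.
\end{align*}
(The signs in the last two factors are misprinted in \cite{J}; the ones above
are those used in its operator product expansions.)

\begin{theorem}[{\cite[Theorem 3.1]{J}}]\label{T:main}
For every symmetric generalized Cartan matrix, the assignment
\[
\gamma^{1/2}\mapsto q^{1/2},\quad K_i\mapsto q^{a_i(0)},\quad q^d\mapsto q^d,
\quad a_{i,k}\mapsto a_i(k),\quad x^\pm_{i,k}\mapsto X_i^\pm(k)
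\]
makes $\mathcal F$ a $U_q(\widehat g)$-module of level one.
\end{theorem}

The proof begins here and is completed in section five. The commutation
properties of the $K_i$, and relations (\ref{R1}) and (\ref{R3}), hold by
definition. Relation (\ref{R4}) follows from (\ref{Heis}) and the rule
$[U,e^V]=[U,V]e^V$ for scalar $[U,V]$. For (\ref{R2}), note that $a_i(k)$ raises
$d$ by $k$, while $e^{\ep\a_i}z^{\ep a_i(0)}$, applied to $e^\a$, produces
$z^{\ep(\a_i|\a)}$ and lowers $d$ by $\ep(\a_i|\a)+1$. Hence the coefficient of
$z^{-k-1}$ in $X_i^\ep(z)$ raises $d$ by $k$.

The remaining relations involve products of vertex operators. For
$c\in\mathbb Z$ put
\[
P_c(z,w)=z^c\exp\Big(-\sum_{k>0}\frac{[ck]}{k[k]}\Big(\frac wz\Big)^k\Big).
\]
For $n\ge0$ we have $[nk]/[k]=\sum_{r=0}^{n-1}q^{(n-1-2r)k}$, and so
\begin{equation}\label{P}
P_n(z,w)=\prod_{r=0}^{n-1}(z-q^{n-1-2r}w)=(-1)^nP_n(w,z).
\end{equation}
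The series $P_{-n}(z,w)$ is the inverse of this polynomial, expanded in powers
of $w/z$.

The normal product $\no{X_{i_1}^{\ep_1}(z_1)\cdots X_{i_p}^{\ep_p}(z_p)}$ is
formed by writing first the exponentials in the $a_i(-k)$, then those in the
$a_i(k)$, then $e^{\ep_1\a_{i_1}}\cdots e^{\ep_p\a_{i_p}}$, and last the factors
$z_s^{\ep_sa_{i_s}(0)}$. Interchanging adjacent operators $X_i^\ep$ and
$X_j^{\ep'}$ inside a normal product multiplies it by $(-1)^{c_{ij}}$. The matrix
coefficients of a normal product in the monomial basis are Laurent polynomials,
so it can be multiplied by any scalar formal series. All identities below are
identities between such matrix coefficients.

From (\ref{Heis}), the rule $e^Ue^V=e^{[U,V]}e^Ve^U$ for scalar $[U,V]$, and
$z^{a_i(0)}e^{\a_j}=z^{c_{ij}}e^{\a_j}z^{a_i(0)}$, we get the operator product
expansion
\begin{multline}\label{OPE}
X_{i_1}^{\ep_1}(z_1)\cdots X_{i_p}^{\ep_p}(z_p)
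=\no{X_{i_1}^{\ep_1}(z_1)\cdots X_{i_p}^{\ep_p}(z_p)}\\
\cdot\prod_{s<t}P_{\ep_s\ep_tc_{i_si_t}}\big(z_s,\,q^{-(\ep_s+\ep_t)/2}z_t\big).
\end{multline}

\section{Commutation relations} \label{S:comm}

We first check (\ref{R5}). If $i\ne j$ and $n=-c_{ij}$, then (\ref{OPE}) and
(\ref{P}) give
\[
[X_i^+(z),X_j^-(w)]=\no{X_i^+(z)X_j^-(w)}\big(P_n(z,w)-(-1)^nP_n(w,z)\big)=0.
\]
If $i=j$, the commutator is the product of
\[
P_{-2}(z,w)-P_{-2}(w,z)=\frac1{zw}\sum_{k\in\mathbb Z}[k]\Big(\frac wz\Big)^k
=\frac{\delta(qw/z)-\delta(q^{-1}w/z)}{(q-q^{-1})zw}
\]
with the normal product
\begin{multline*}
\no{X_i^+(z)X_i^-(w)}
=\exp\Big(\sum_{k>0}\frac{a_i(-k)}{[k]}(q^{-k/2}z^k-q^{k/2}w^k)\Big)\\
\cdot\exp\Big(\sum_{k>0}\frac{a_i(k)}{[k]}(q^{k/2}w^{-k}-q^{-k/2}z^{-k})\Big)
\Big(\frac zw\Big)^{a_i(0)}.
\end{multline*}
The latter equals $\psi_i(q^{1/2}w)$ at $z=qw$ and $\varphi_i(q^{-1/2}w)$ at
$z=q^{-1}w$. This proves (\ref{R5}).

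From now on we fix a sign $\ep$ and write $X_i=X_i^\ep$ and $v=q^\ep$. By
(\ref{OPE}),
\begin{equation}\label{ii}
X_i(z)X_i(w)=(z-w)(z-v^{-2}w)\,\no{X_i(z)X_i(w)}.
\end{equation}
After multiplication by $z-v^2w$ the right side is antisymmetric in $z$ and $w$,
which is (\ref{R6}).

For $i\ne j$ and $n=-c_{ij}$ we have
\begin{align*}
X_i(z)X_j(w)&=A(z)\,\no{X_i(z)X_j(w)},& A(z)&=P_{-n}(z,v^{-1}w),\\
X_j(w)X_i(z)&=B(z)\,\no{X_i(z)X_j(w)},& B(z)&=(-1)^nP_{-n}(w,v^{-1}z).
\end{align*}
We regard $A(z)$ and $B(z)$ as formal series in $z$ with coefficients in
$R=\mathbb K[w,w^{-1}]$. By (\ref{P}) they satisfy
\begin{equation}\label{key}
P_n(z,v^{-1}w)A(z)=1=P_n(v^{-1}z,w)B(z).
\end{equation}
The two polynomials in (\ref{key}) are the two products in (\ref{R7}). Hence
both sides of (\ref{R7}) equal $\no{X_i(z)X_j(w)}$.

\begin{remark}\label{Rem:max}
Suppose that $fX_i(z)X_j(w)=f'X_j(w)X_i(z)$ on $\mathcal F$, where $f,f'$ are
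Laurent polynomials in $z,w$. Apply this to the vector $1$ and take the
coefficient of $e^{\ep\a_i}e^{\ep\a_j}$. For $i\ne j$ we get $fA=f'B$. The powers
of $z$ are bounded above on the left and below on the right, so both sides equal
a Laurent polynomial $h$. By (\ref{key}) the relation is $h$ times (\ref{R7}).
For $i=j$ we get $f\cdot(z-v^{-2}w)=f'\cdot(v^{-2}z-w)$. The two linear forms are
coprime, so the relation is a multiple of (\ref{R6}).
\end{remark}

\section{Quantum Serre relations} \label{S:serre}

Write
\[
\Delta(z_1,\dots,z_m)=\prod_{s<t}(z_s-z_t)=\det(z_s^{m-k})_{1\le s,k\le m}.
\]

\begin{lemma}\label{L:det}
Let $v=q^{\pm1}$, and let $S_m$ permute $m$ triples $(z_s,A_s,B_s)$ of commuting
indeterminates. Then
\begin{multline}\label{det}
\sum_{\sigma\in S_m}\sgn(\sigma)\,\sigma.\sum_{r=0}^m(-1)^r\qbin mr
A_1\cdots A_rB_{r+1}\cdots B_m\prod_{s<t}(z_s-v^{-2}z_t)\\
=[m]!\,\det\Big(B_s\,(v^{-1}z_s)^{m-k}-v^{1-m}A_s\,(vz_s)^{m-k}\Big)_{1\le s,k\le m}.
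\end{multline}
\end{lemma}

\begin{proof}
We use the formula
\begin{equation}\label{alt}
\sum_{\sigma\in S_r}\sgn(\sigma)\,\sigma.\prod_{s<t\le r}(z_s-v^{-2}z_t)
=[r]!\prod_{s<t\le r}v^{-1}(z_s-z_t).
\end{equation}
To see it, note that the left side is alternating of degree $\binom r2$, hence a
constant multiple of $\Delta(z_1,\dots,z_r)$. Put $u=v^{-2}$ and $z_s=u^s$. Every
term with $\sigma\ne1$ vanishes, because $\sigma(s)=\sigma(t)+1$ for some $s<t$.
So the constant is
\[
\prod_{s<t\le r}\frac{1-u^{t-s+1}}{1-u^{t-s}}=\prod_{t=1}^r\frac{1-u^t}{1-u}
=v^{-\binom r2}[r]!.
\]

Both sides of (\ref{det}) are alternating under $S_m$ and linear in each pair
$(A_s,B_s)$. It is therefore enough to compare the coefficients of
$A_1\cdots A_rB_{r+1}\cdots B_m$ for $0\le r\le m$. Put $y_s=vz_s$ for $s\le r$
and $y_s=v^{-1}z_s$ for $s>r$. On the right the coefficient is
\[
[m]!\,(-v^{1-m})^r\,\Delta(y_1,\dots,y_m).
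\]
On the left only $\sigma\in S_r\times S_{m-r}$ contribute, and they fix the
product of the factors with $s\le r<t$. Applying (\ref{alt}) to $S_r$ and to
$S_{m-r}$, we find the coefficient
\[
(-1)^r[m]!\prod_{s<t\le r}v^{-1}(z_s-z_t)\prod_{s\le r<t}(z_s-v^{-2}z_t)
\prod_{r<s<t}v^{-1}(z_s-z_t).
\]
The factors of these three products are $y_s-y_t$ times $v^{-2}$, $v^{-1}$ and
$1$ respectively. Since $r(r-1)+r(m-r)=r(m-1)$, the two coefficients agree.
\end{proof}

We now prove (\ref{R8}). Let $i\ne j$, $n=-c_{ij}$ and $m=n+1$. The normal
product $N=\no{X_i(z_1)\cdots X_i(z_m)X_j(w)}$ is symmetric in the $z_s$, and
(\ref{OPE}) gives
\begin{multline*}
X_i(z_1)\cdots X_i(z_r)X_j(w)X_i(z_{r+1})\cdots X_i(z_m)\\
=N\,\Delta(z_1,\dots,z_m)\prod_{s\le r}A(z_s)\prod_{s>r}B(z_s)
\prod_{s<t}(z_s-v^{-2}z_t).
\end{multline*}
We may substitute $A_s=A(z_s)$ and $B_s=B(z_s)$ in (\ref{det}). Indeed, each term
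contains exactly one series in each variable $z_s$, and a product of series over
$R$ in distinct variables is always defined. Since $\Delta$ is alternating, the
left side of (\ref{R8}) acts on $\mathcal F$ as
\[
[m]!\,N\,\Delta(z_1,\dots,z_m)\,\det(M_{sk})_{1\le s,k\le m},
\]
where
\[
M_{sk}=B(z_s)(v^{-1}z_s)^{m-k}-v^{-n}A(z_s)(vz_s)^{m-k}.
\]
The polynomial $P_n(z,w)$ is monic of degree $m-1$ in $z$, say
\begin{equation}\label{pk}
P_n(z,w)=\sum_{k=1}^mp_kz^{m-k},\qquad p_k\in\mathbb K[w],\quad p_1=1.
\end{equation}
By homogeneity $v^{-n}P_n(vz,w)=P_n(z,v^{-1}w)$. So for every $s$, (\ref{key})
gives
\[
\sum_{k=1}^mp_kM_{sk}=B(z_s)P_n(v^{-1}z_s,w)-A(z_s)P_n(z_s,v^{-1}w)=1-1=0.
\]
Thus the first column of $(M_{sk})$ is an $R$-linear combination of the others,
and the determinant is zero. This proves (\ref{R8}) for both signs, and completes
the proof of Theorem \ref{T:main}. \qed

\section{Combinatorial identity} \label{S:comb}

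The relation among Hall-Littlewood polynomials found in \cite{J} comes from the
same determinant and the same column relation.

\begin{theorem}[{\cite[Theorem 6.1]{J}}]
For every $m\ge1$,
\[
\sum_{\sigma\in S_m}\sigma.\sum_{r=0}^m\qbin mr
\prod_{s\le r}(w-q^{m-1}z_s)\prod_{s>r}(z_s-q^{m-1}w)
\prod_{s<t}\frac{z_s-q^2z_t}{z_s-z_t}=0.
\]
\end{theorem}

\begin{proof}
Let $n=m-1$, and take $v=q^{-1}$, $A_s=q^nz_s-w$ and $B_s=z_s-q^nw$ in Lemma
\ref{L:det}. The left side of (\ref{det}) becomes $\Delta(z_1,\dots,z_m)$ times
the sum in question. Combine the columns on the right with the coefficients
$p_k$ of (\ref{pk}). The entry in row $s$ is then
\[
(z_s-q^nw)P_n(qz_s,w)-q^n(q^nz_s-w)P_n(q^{-1}z_s,w).
\]
By (\ref{P}) both terms equal $q^nP_{n+1}(z_s,w)$. Hence the determinant
vanishes.
\end{proof}

\end{document}
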